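\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{res}[thm]{Result}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\oZ}{\overline Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Pebbling Thresholds of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold version of Graham's conjecture asserts that the pebbling
threshold of a Cartesian product is at most of the order of the product of
the thresholds of its factors. We prove this whenever one factor has a
threshold at least linear in its number of vertices, and we show that every
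other graph sequence has a partner for which it fails. More precisely, we
find, up to an absolute constant, the best possible upper bound on the
threshold of $G\Box H$ in terms of those of $G$ and $H$. We also determine
the thresholds of a large class of products, including the Hamming graphs
and the powers of any fixed graph. The latter case proves a conjecture of
Czygrinow and Hurlbert.
\end{abstract}

\section{Introduction}

\subsection{Pebbling}

All graphs in this paper are finite and connected. A \emph{configuration}
$C$ assigns a nonnegative number $C(v)$ of pebbles to each vertex $v$, and we
write $C(S)=\sum_{v\in S}C(v)$. A \emph{pebbling step} takes two pebbles off
a vertex and puts one on a neighbor. The configuration is
\emph{$r$-solvable} if some sequence of steps ends with a pebble on the
\emph{root} $r$, and \emph{solvable} if this is so for all roots. The
\emph{pebbling number} $\pi(G)$ is the smallest number of pebbles that
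guarantees solvability, however they are placed.

Let $\G=(G_n)$ be a sequence of graphs whose orders $N$ increase to
infinity, and choose a configuration on $G_n$ uniformly among those with $t$
pebbles. A function $g$ is a \emph{threshold} for $\G$ if the probability of
solvability tends to $1$ whenever $t/g\to\infty$ and to $0$ whenever
$t/g\to0$. The set of thresholds is denoted by $\tau(\G)$. The two parts of
the following statement come from \cite{BBCH} and \cite{CEHK}.

\begin{res}\label{exist}
Every graph sequence $\G$ has a threshold, and
$\tau(\G)\subseteq\Omega(\sqrt N)$.
\end{res}

Cliques attain the lower bound. The threshold of paths was found by Moews
\cite{Moe}. For grids of fixed dimension, the estimates of Czygrinow and
Hurlbert \cite{CH} were sharpened to the correct order by Bushaw and Kettle
\cite{BK}. For cubes, \cite{BH} records the bounds $\Omega(N^{1-\epsilon})$
and $O(N/\lg N)$ and attributes them to Czygrinow and Wagner.

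The \emph{Cartesian product} $G\Box H$ has vertex set $V(G)\times V(H)$, two
pairs being adjacent when they are equal in one coordinate and adjacent in
the other. We write $G^d$ for the product of $d$ copies of $G$, and
$\G\Box\HH$ for the sequence $(G_n\Box H_n)$. Much of the work on pebbling
has been driven by Graham's conjecture that
$\pi(G\Box H)\le\pi(G)\pi(H)$ (see \cite{Chu}). Asplund, Hurlbert and Kenter
\cite{AHK} proved this up to a factor of $2$. Its counterpart for thresholds
goes back to \cite{Hur}, and appears as Conjecture 3 of Bekmetjev and
Hurlbert \cite{BH} in the following form.

\begin{conj}\label{graham}
If $g\in\tau(\G)$ and $h\in\tau(\HH)$, then
$\tau(\G\Box\HH)\subseteq O(gh)$.
\end{conj}

Here $g$ and $h$ are regarded as functions of the common index $n$.
Czygrinow and Hurlbert \cite[Problem 9]{CH} ask for the threshold of a
product, and in particular for the pairs that satisfy Conjecture
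\ref{graham}. They call such pairs \emph{well-behaved}, suspect that there
are exceptions, and verify the case of two grids. The case of two cliques is
the main theorem of \cite{BH}.

\begin{res}\label{rook}
The sequence $(K_n^2)$ has threshold $\Theta(\sqrt N)$.
\end{res}

\subsection{Results}

Our bounds are easiest to state for individual graphs. For $\lambda>0$, let
$\bC_\lambda$ be the random configuration whose values are independent and
geometric with mean $\lambda$, so that
$$\Pr[\bC_\lambda(v)\ge k]=q^k,\qquad q=\frac{\lambda}{1+\lambda}.$$
The \emph{critical density} $\rho(G)$ is the least $\lambda$ for which
$\bC_\lambda$ is solvable with probability at least $1/2$. This is Moews's
geometric threshold \cite{Moe} divided by the number of vertices. For every
sequence we have
\begin{equation}\label{models}
\tau(\G)=\Theta\bigl(N\rho(G_n)\bigr),
\end{equation}
as we recall in Section \ref{prelim}. Conjecture \ref{graham} therefore
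predicts that $\rho(G\Box H)=O(\rho(G)\rho(H))$. Our main theorem gives the
correct inequality.

\begin{thm}\label{main}
There is an absolute constant $c$ such that, for every $k$ and all graphs
$G_1,\dots,G_k$ with critical densities $\rho_1,\dots,\rho_k$,
$$\rho(G_1\Box\cdots\Box G_k)\ \le\
c\,\min\{1,\rho_1,\dots,\rho_k\}\,\max\{1,\rho_1,\dots,\rho_k\}.$$
\end{thm}

For two factors with critical densities $\alpha\le\beta$, the bound is
$c\,\Phi(\alpha,\beta)$, where
$$\Phi(\alpha,\beta)=
\begin{cases}
\alpha&\text{if }\alpha\le\beta\le1,\\
\alpha\beta&\text{if }\alpha\le1\le\beta,\\
\beta&\text{if }1\le\alpha\le\beta.
\end{cases}$$
This is weaker than the conjectured bound in the first range, equal to it in
the second, and stronger in the third. It cannot be improved anywhere. We
write $x\asymp y$ when $x/y$ lies between two positive absolute constants.

\begin{thm}\label{sharp}
For all $0<\alpha\le\beta$ there are graphs $G$ and $H$ with
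$\rho(G)\asymp\alpha$, $\rho(H)\asymp\beta$ and
$\rho(G\Box H)\asymp\Phi(\alpha,\beta)$.
\end{thm}

These two theorems are proved in Sections \ref{mainproof} and
\ref{sharpproof}. The next one, proved in Section \ref{degreeproof}, shows
that with three factors the threshold is often governed by degrees alone.
As usual, $\Delta$ denotes maximum degree.

\begin{thm}\label{degree}
There is an absolute constant $c'$ with the following property. Let
$\delta,\Lambda\ge1$ and $G=G_1\Box G_2\Box G_3$, where each $G_i$ has
minimum degree at least $\delta$ and $\rho(G_i)\le\Lambda$. Then
$$\frac1{8\Delta(G)}\ \le\ \rho(G)\ \le\ \frac{c'\Lambda^3}{\delta}.$$
The lower bound holds for every graph $G$ with an edge.
\end{thm}

For example, a product of three $d$-regular graphs with at most linear
thresholds has threshold $\Theta(N/d)$, whatever the structure of the
factors. We can now say when Conjecture \ref{graham} is guaranteed to hold,
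and by how much it can fail.

\begin{cor}\label{well}
\begin{enumerate}
\item[(a)] A sequence $\HH$ forms a well-behaved pair with every sequence
$\G$ if and only if $\tau(\HH)\subseteq\Omega(N)$. In particular, a pair is
well-behaved if one of its members has bounded degree.
\item[(b)] If $g\in\tau(\G)$, $h\in\tau(\HH)$ and $N$ is the order of the
product, then $\tau(\G\Box\HH)\subseteq O(N^{1/4}gh)$. This order is attained
by $\G=\HH=(K_n^2)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives
$$\frac{\rho(G\Box H)}{\rho(G)\rho(H)}\le c\max\{1,1/\rho(H)\}.$$
By \eqref{models}, this proves sufficiency in (a). Graphs of bounded degree
qualify by the lower bound in Theorem \ref{degree}. For necessity take
$G_n=K_a^3$ with $a=|V(H_n)|+1$. Two pebbles on one vertex solve a clique,
so $\rho(K_a)\le3$, and Theorem \ref{degree} gives $\rho(G_n)\asymp1/a$ and
$\rho(G_n\Box H_n)\ge1/(32a)$. The pair is thus well-behaved only if
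$\rho(H_n)$ is bounded away from $0$.

For (b), let $H$ be the factor with fewer vertices. Then
$1/\rho(H)=O(N^{1/4})$ by Result \ref{exist}. When $\G=\HH=(K_n^2)$ we have
$N=n^4$ and, by Result \ref{rook}, $gh\in\Theta(n^2)$. The product has
threshold $\Omega(n^3)$ by Theorem \ref{degree}.
\end{proof}

\begin{cor}\label{powers}
For every fixed graph $G$ with an edge, the sequence $(G^d)_{d=1}^\infty$
has threshold $\Theta(N/d)$. Moreover, $\rho(K_n^d)\asymp1/(dn)$ for all
$n\ge2$ and $d\ge3$.
\end{cor}

\begin{proof}
Write $G^d$ as a product of three powers of $G$, each with exponent at least
$\lfloor d/3\rfloor$. Their critical densities are at most
$c\max\{1,\rho(G)\}$ by Theorem \ref{main}, so Theorem \ref{degree} applies.
For $G=K_n$ the constants are absolute because $\rho(K_n)\le3$.
\end{proof}

Taking $G$ to be a path proves Conjecture 23 of \cite{CH}, which predicts a
threshold in $o(N)$. The second statement shows that the value
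$\Theta(\sqrt N)$, suggested in \cite{BH} for $(K_n^d)$ with $d$ fixed, is
too small as soon as $d\ge3$.

Finally, Problem 24 of \cite{CH} asks how $d=d(n)\to\infty$ must compare to
$n$ if the grid $P_n^d$ is to have threshold $\Theta(N)$. The following
theorem, proved in Section \ref{gridproof}, shows that $d$ must be of order
$\lg\lg n$.

\begin{thm}\label{grids}
The sequence $(P_n^{d(n)})$ has threshold $\Theta(N/d)$ if $d\ge4\lg\lg n$,
and its threshold is in $\omega(N)$ if $d\le\frac19\lg\lg n$.
\end{thm}

\section{Proofs}

\subsection{Preliminaries}\label{prelim}

We use the inequalities of Harris \cite{Har} and Hoeffding \cite{Hoe}.

\begin{res}\label{tools}
Let $X_1,\dots,X_n$ be independent real random variables.
\begin{enumerate}
\item[(a)] Two events that are decreasing in all the $X_i$ are
nonnegatively correlated.
\item[(b)] If $X_i$ takes its values in an interval of length $l_i$ and
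$S=\sum X_i$, then $\Pr[S\le\bE S-a]\le\exp(-2a^2/\sum l_i^2)$ for $a>0$.
\end{enumerate}
\end{res}

Here is the short derivation of \eqref{models}. Given its total number of
pebbles, $\bC_\lambda$ is uniformly distributed. The total has mean
$\lambda N$ and variance $\lambda(1+\lambda)N$. Let $g\in\tau(\G)$ and
$\omega\to\infty$. If $\lambda N=\omega g$, then by Chebyshev's inequality
the total exceeds $\omega g/2$ with probability tending to $1$. If
$\lambda N=g/\omega$, then by Markov's inequality it is below
$g/\sqrt\omega$ with probability tending to $1$. Hence
$g/\omega\le N\rho(G_n)\le\omega g$ for large $n$, and $\omega$ was
arbitrary.

A \emph{flow} $x$ assigns a nonnegative integer $x(vz)$ to each ordered pair
of adjacent vertices, to be read as a number of steps from $v$ to $z$. Let
$x^-(v)$ and $x^+(v)$ be the totals into and out of $v$. The \emph{balance}
of $v$ with respect to $C$ is $C(v)+x^-(v)-2x^+(v)$. It is well known (see
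\cite{MC}) that $C$ is $r$-solvable if and only if some flow has all
balances nonnegative and that of $r$ positive. Indeed, cancelling a directed
cycle only raises balances, and the steps of an acyclic flow can be carried
out in topological order.

No step increases the \emph{weight} $\sum_vC(v)2^{-\dist(v,r)}$, so an
$r$-solvable configuration has weight at least $1$. Part (b) of the next
lemma is the empty-block argument of \cite{BBCH,CH}.

\begin{lem}\label{second}
Each of the following conditions implies $\rho(G)>\lambda$.
\begin{enumerate}
\item[(a)] There are independent events $F_i$ with $\sum_i\Pr[F_i]\ge2$
such that, given any one of them, $\bC_\lambda$ is unsolvable with
probability at least $7/8$.
\item[(b)] There are roots $r_i$ and disjoint vertex sets $S_i$ with
$\sum_i(1+\lambda)^{-|S_i|}\ge2$ and
$\sum_{v\notin S_i}2^{-\dist(v,r_i)}\le1/(8\lambda)$ for all $i$.
\end{enumerate}
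\end{lem}

\begin{proof}
In (a), let $X$ count the events $F_i$ that occur, let $\mu=\bE X$, and let
$E$ be the event that $\bC_\lambda$ is unsolvable. By the Cauchy--Schwarz
inequality,
$$(7\mu/8)^2\le(\bE[X1_E])^2\le(\mu+\mu^2)\Pr[E],$$
so $\Pr[E]\ge49/96>1/2$. In (b), let $F_i$ be the event that $S_i$ is empty.
Given $F_i$, the expected weight at $r_i$ is at most $1/8$, so (a) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

As is usual for products, we gather pebbles within each copy of $G$ and
then finish in a single copy of $H$. The difficulty is that $\rho(H)$ is
defined by geometric variables, which occasionally are very large, and the
copies of $G$ need not supply such tall stacks. Most of the work goes into
Lemma \ref{uniform}. It shows that at densities above a constant, tall
stacks are never needed and the union bound over roots costs only a constant
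factor in the density.

We begin with an integral duality statement. Fix a graph $H$ and a nonempty
set $Z$ of vertices, with complement $\oZ$. A \emph{price} is a function
$w\colon V(H)\to[0,\infty)$ such that
$$w(v)=\tfrac12\max\{w(z):z\text{ is adjacent to }v\}
\quad\text{for all }v\in\oZ.$$
The proof borrows highest-gain paths \cite{Ona} and distance labels
\cite{GT} from the theory of network flows.

\begin{lem}\label{dual}
Let $Y$ on $\oZ$ and $a$ on $Z$ be nonnegative integer functions such that
every price $w$ satisfies
$$\sum_{v\in Z}a(v)w(v)\le\sum_{v\in\oZ}(Y(v)-1)w(v).$$
Then there is a flow $x$ with no steps from vertices of $Z$ for which the
function
$$b(v)=\begin{cases}
Y(v)+x^-(v)-2x^+(v)&\text{if }v\in\oZ,\\
x^-(v)-a(v)&\text{if }v\in Z
\end{cases}$$
is nonnegative.
\end{lem}

\begin{proof}
Consider only flows with no steps from $Z$. To such a flow $x$ associate a
digraph $R_x$. It has a \emph{forward} arc of gain $1/2$ from each $v\in\oZ$
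to each of its neighbors, and a \emph{backward} arc of gain $2$ from $z$ to
$v$ whenever $x(vz)>0$. The gain of a walk is the product of the gains of
its arcs. Call $x$ \emph{admissible} if $b\ge0$ on $\oZ$ and no cycle of
$R_x$ has gain above $1$. The zero flow is admissible. There are finitely
many admissible flows, since each has at most $Y(\oZ)$ steps.

Suppose that the least \emph{shortfall} $\sum_{v\in Z}\max\{0,-b(v)\}$ of an
admissible flow is positive. Fix $u\in Z$ so that the family $\mathcal F$ of
admissible flows with least shortfall and $b(u)<0$ is nonempty. For
$x\in\mathcal F$, let $w(v)$ be the greatest gain of a walk from $v$ to $u$
in $R_x$, or $0$ if there is none. Then $w(u)=1$, and an arc from $v$ to $z$
of gain $\gamma$ satisfies
\begin{equation}\label{gain}
w(v)\ge\gamma w(z).
\end{equation}
Call the arc \emph{tight} if both sides are equal and positive. If $w(v)>0$,
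let $h(v)$ be the length of a shortest tight path from $v$ to $u$. Otherwise
let $h(v)=0$. Choose $x\in\mathcal F$ first to minimize $\sum w(v)$, then to
maximize $\sum h(v)$, and then to minimize $\sum w(v)h(v)b(v)$.

Let $v\ne u$ have $w(v)>0$, and let $e$, from $v$ to $z$, be the first arc of
a shortest tight path to $u$. We claim that
\begin{equation}\label{stuck}
b(v)\le1\text{ if $e$ is forward},\qquad b(v)\le0\text{ if $e$ is backward}.
\end{equation}
If not, increase $x(vz)$ by one in the forward case, or decrease $x(zv)$ by
one in the backward case. This leaves $b(v)$ nonnegative, raises $b(z)$, and
changes no other value of $b$. The only arc that can appear is the reverse
of $e$, which satisfies \eqref{gain} with equality. Thus the old $w$
satisfies \eqref{gain} on all arcs of the new digraph. Since $w(z)>0$, no
cycle through the new arc has gain above $1$, so the new flow is admissible.
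Its shortfall cannot be smaller, so $z\ne u$ and it lies in $\mathcal F$.

By \eqref{gain} no value of $w$ has increased, and so by our choice $w$ is
unchanged. The new arc leads from level $h(v)-1$ to level $h(v)$, so no
value of $h$ has decreased, and $h$ is unchanged too. But the change moved a
positive amount of $wb$ from level $h(v)$ to level $h(v)-1$, which lowers
$\sum whb$. This contradiction proves \eqref{stuck}.

Whenever $x(vz)>0$, applying \eqref{gain} in both directions gives
$w(z)=2w(v)$. We check that $w$ is a price. Let $v\in\oZ$. By \eqref{gain}
it suffices to find a neighbor $z$ with $w(z)=2w(v)$ when $w(v)>0$. If $e$
is forward, its head will do. If $e$ is backward, then $x^-(v)>0$ and
$b(v)=0$, so $x(vz)>0$ for some $z$, which will do.

Only backward arcs leave $Z$, and $b(u)\le-1$. Hence \eqref{stuck} yields
$$\sum_{\oZ}Yw-\sum_Zaw=\sum_{V(H)}bw\le\sum_{\oZ}w-1,$$
contrary to the hypothesis.
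\end{proof}

Write $N[I]$ for the closed neighborhood of a vertex set $I$. If $I$ is
connected, a \emph{collar} of $I$ is a set $N[J]\setminus N[I]$ with
$J\supseteq I$ connected. The empty set is a collar, and so is any union of
collars. The next lemma lets us exchange one configuration for another after
comparing only their totals on collars.

\begin{lem}\label{exchange}
Let $I$ be a connected set containing $r$. Let $C$ and $Y$ be configurations
with $C\le Y$ on $N[I]$ and $C(B)+|B|\le Y(B)$ for every collar $B$ of $I$.
If $C$ is $r$-solvable, then so is $Y$.
\end{lem}

\begin{proof}
Put $Z=N[I]$ and take a flow $x$ that solves $C$. For $v\in Z$ let $a(v)$ be
the number of steps from $\oZ$ to $v$, and for $v\in\oZ$ let $e(v)$ be the
number of steps from $Z$ to $v$. Let $w$ be a price. Summing the balances on
$\oZ$ with weights $w$ gives
$$\sum_Zaw\le\sum_{\oZ}(C+e)w.$$

For $t>0$ the set $J=I\cup\{v:w(v)\ge2t\}$ is connected. Indeed, from any of
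its vertices we can move through neighbors of doubling price until we reach
$Z$, and every vertex of $Z$ lies in $I$ or is adjacent to it. No vertex of
$\oZ$ is adjacent to $I$, so $N[J]\setminus Z=\{v\in\oZ:w(v)\ge t\}$. All
these level sets are therefore collars. Integrating the hypothesis over $t$
gives $\sum_{\oZ}(C+1)w\le\sum_{\oZ}Yw$, whence
$$\sum_Zaw\le\sum_{\oZ}(Y+e-1)w.$$

Apply Lemma \ref{dual} to $Y+e$ and $a$, and add to the resulting flow all
steps of $x$ from vertices of $Z$. With respect to $Y$, the balances are
nonnegative on $\oZ$, and on $Z$ they are at least the balances of $x$ with
respect to $C$.
\end{proof}

The use of closed neighborhoods lets us count without any bound on degrees.

\begin{lem}\label{count}
A given vertex $v$ lies in at most $2^s$ connected sets $J$ with
$|N[J]|\le s$.
\end{lem}

\begin{proof}
Order the vertices. Starting from $v$, repeatedly ask whether the first
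unexamined neighbor of the known part of $J$ belongs to $J$. The answers
determine $J$, and fewer than $s$ questions are asked.
\end{proof}

In the next two lemmas put $\lambda=\max\{1,\rho(H)\}$ and
$m=\lceil30\lambda\rceil$. A \emph{trap of size $s$} is a triple $(r,I,y)$
in which $I$ is a connected set containing $r$, $|N[I]|=s$, and $y$ is a
configuration on $N[I]$ with at most $(m+2)s$ pebbles, such that $y$ remains
$r$-unsolvable in $H$ after $m+1$ pebbles are placed on every vertex outside
$N[I]$. The point of the following bound is that it counts the traps at all
roots together.

\begin{lem}\label{traps}
There is an absolute constant $c_0$ such that $H$ has at most
$(c_0\lambda)^s$ traps of size $s$, for every $s$.
\end{lem}

\begin{proof}
Write $\bC=\bC_\lambda$. Since $\bE(1+1/(2\lambda))^{\bC(v)}=2$ and
$\ln(1+1/(2\lambda))\ge1/(3\lambda)$, every vertex set $B$ satisfies
\begin{equation}\label{tail}
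\Pr[\bC(B)>m|B|]\le(2e^{-10})^{|B|}\le e^{-9|B|}.
\end{equation}
Fix a pair $(r,I)$ that extends to $T\ge1$ traps, and let $s=|N[I]|$.
Consider three events:
\begin{itemize}
\item[$A$:] the restriction of $\bC$ to $N[I]$ extends $(r,I)$ to a trap;
\item[$E$:] $\bC(B)\le m|B|$ for all collars $B$ of $I$ with $|B|\le s$;
\item[$E'$:] $\bC(B)\le m|B|$ for all collars $B$ of $I$ with $|B|>s$.
\end{itemize}
If all three occur, then $\bC$ is $r$-unsolvable, by Lemma \ref{exchange}
with $Y$ equal to $\bC$ on $N[I]$ and to $m+1$ elsewhere. By Lemma
\ref{count} there are at most $2^{s+j}$ collars of size at most $j$, so
\eqref{tail} gives $\Pr[E']\ge1-\sum_{j>s}(4e^{-9})^j\ge7/8$. The events $E$
and $E'$ are decreasing and depend only on vertices outside $N[I]$. With
$F=A\cap E$, Harris's inequality therefore gives
\begin{equation}\label{fatal}
\Pr[\bC\text{ is unsolvable}\mid F]\ge7/8.
\end{equation}

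Next we bound $\Pr[F]$ from below. If $E'$ occurs, then $\bC(B)-m|B|$ is
maximized over all collars by some $B^*$ with $|B^*|\le s$. Comparison with
$B\cup B^*$ shows that
\begin{equation}\label{outside}
\bC(B\setminus B^*)\le m|B\setminus B^*|\quad\text{for every collar }B.
\end{equation}
There are at most $4^s$ candidates for $B^*$, so for one fixed candidate
\eqref{outside} has probability at least $\frac78 4^{-s}$. Independently of
this, $\bC\le m$ throughout $B^*$ with probability at least $(1-e^{-9})^s$.
Together these two events imply $E$, so $\Pr[E]\ge8^{-s}$. Also
$q\ge e^{-1/\lambda}$ and $m+2\le33\lambda$, so
$$\Pr[A]\ge T(1+\lambda)^{-s}q^{(m+2)s}\ge T(2e^{33}\lambda)^{-s}.$$
Consequently
\begin{equation}\label{likely}
\Pr[F]\ge T(16e^{33}\lambda)^{-s}.
\end{equation}

The event $F$ depends only on the union $D$ of the sets $N[J]$, over
connected $J\supseteq I$ with $|N[J]|\le2s$. By Lemma \ref{count},
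$|D|\le2s4^s\le8^s$. A vertex $v\in D$ is at distance less than $2s$ from
$r$. It has fewer than $4^s$ neighbors outside $N[I]$, since otherwise these
neighbors, holding $m+1$ pebbles each, could send $2^{2s}$ pebbles to $v$,
and $(r,I)$ would extend to no trap. Hence $|N[v]|\le s+4^s\le5^s$.

It follows that each vertex $v$ lies in the set $D$ of at most $80^s$ such
pairs of size $s$. For if it lies in one, then there are at most $5^s$
choices for a vertex of $N[v]\cap J$, then $4^s$ for $J$, then $2s\le2^s$
for $r\in J$, and finally $2^s$ for $I$.

Now index all pairs that extend to traps, with data $s_i$, $F_i$, $D_i$ and
$p_i=\Pr[F_i]$. Go through them in decreasing order of $p_i8^{-s_i}$,
selecting a pair whenever its set $D_i$ misses those of all pairs selected
before. The selected events are independent and $\lambda\ge\rho(H)$, so by
\eqref{fatal} and Lemma \ref{second}(a) their probabilities sum to less than
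$2$. Every $D_j$ meets a selected $D_i$ with
$p_i8^{-s_i}\ge p_j8^{-s_j}$. Thus, for each $s$,
$$\sum_{j:\,s_j=s}p_j8^{-s}\le
\sum_{i\text{ selected}}p_i8^{-s_i}|D_i|\,80^s\le2\cdot80^s.$$
By \eqref{likely}, there are at most $2\cdot640^s(16e^{33}\lambda)^s$ traps
of size $s$.
\end{proof}

For a positive integer $L$, let $\bU_L$ be the configuration whose values
are independent and uniform on $\{0,\dots,L-1\}$.

\begin{lem}\label{uniform}
There is an absolute constant $c_1\ge1$ such that, if $H$ has an edge and
$L\ge c_1\max\{1,\rho(H)\}$, then the numbers
$$f_H(r)=\Pr[\bU_L\text{ is $r$-unsolvable}\mid\bU_L(r)=0]$$
satisfy $\sum_rf_H(r)\le1/2$. In particular, $\bU_L$ is solvable with
probability at least $1/2$.
\end{lem}

\begin{proof}
An $r$-unsolvable configuration has at most one pebble on each neighbor of
$r$, so $f_H(r)\le2/L$. This suffices when $|V(H)|\le m$, provided that
$c_1\ge124$. Assume then that $|V(H)|>m$. The size $s$ of any trap satisfies
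$2^s>m$: either $N[I]=V(H)$, or some vertex outside $N[I]$ is within
distance $s$ of $r$ and cannot reach it with $m+1$ pebbles. In particular
$s\ge2$ and $\lambda<2^s$.

Let $Y$ be any $r$-unsolvable configuration. Choose a connected $I\ni r$
that minimizes $Y(N[I])-(m+2)|N[I]|$. The minimum is negative, as $I=\{r\}$
shows, and $Y(B)\ge(m+2)|B|$ for every collar $B$ of $I$. By Lemma
\ref{exchange}, the configuration equal to $Y$ on $N[I]$ and to $m+1$
elsewhere is $r$-unsolvable. So $Y$ restricts to a trap at $r$.

Given $\bU_L(r)=0$, the probability that $\bU_L$ agrees with a specified trap
of size $s$ at $r$ is at most $L^{1-s}$. Lemma \ref{traps} now gives
$$\sum_rf_H(r)\le\sum_{s:\,2^s>m}(c_0\lambda)^sL^{1-s}
\le\sum_{s\ge2}c_02^s(c_0/c_1)^{s-1},$$
which is at most $1/2$ when $c_1$ is large enough.
\end{proof}

It remains to produce uniform supplies from the copies of $G$. Call a
nonnegative integer function $X$ of configurations \emph{superadditive} if
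$X(C+C')\ge X(C)+X(C')$. The next lemma rests on the idea of combining
independent samples, as in \cite{BT}.

\begin{lem}\label{amplify}
Let $X$ be superadditive, let $\lambda>0$, and suppose that
$\Pr[X(\bC_\lambda)\ge1]\ge1/2$. Then for all integers $1\le k\le L$,
$$\Pr[X(\bC_{192L\lambda})<k]\le k/L.$$
\end{lem}

\begin{proof}
Let $\phi_k(p)$ be the probability that $X\ge k$ when the values of the
configuration are independent with $\Pr[C(v)\ge i]=p^i$. This increases with
$p$. Dividing a configuration of parameter $p^{1/t}$ by $t$ and rounding
down gives one of parameter $p$. So does taking the pointwise minimum of $j$
independent configurations of parameter $p^{1/j}$. Hence, for positive
integers $t$ and $j$,
\begin{equation}\label{roots}
\phi_{tk}(p^{1/t})\ge\phi_k(p),\qquad\phi_k(p^{1/j})\ge\phi_k(p)^{1/j}.
\end{equation}
The identity $(1-p)/(1-pz)=\exp\sum_{i\ge1}p^i(z^i-1)/i$ represents a
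geometric variable as $\sum_iiP_i$, with $P_i$ independent Poisson variables
of means $p^i/i$. Since $np^i\le(np)^i$, a configuration of parameter $np<1$
stochastically dominates the sum of $n$ independent ones of parameter $p$.
With $q=\lambda/(1+\lambda)$, Chebyshev's inequality therefore gives
\begin{equation}\label{copies}
\phi_\ell(8\ell q)\ge\Pr[\mathrm{Bin}(8\ell,1/2)\ge\ell]\ge1-\frac1{2\ell}
\qquad\text{if }8\ell q<1.
\end{equation}

If $\lambda\le1/(16L)$, take $\ell=L$ in \eqref{copies}. The parameter $8Lq$
corresponds to a mean of at most $16L\lambda$, and we are done. If
$1/(16L)<\lambda\le1/16$, put $\ell=\lfloor1/(16\lambda)\rfloor$ and
$p=8\ell q\le1/2$. If $\lambda>1/16$, put $\ell=1$ and $p=q$. In both cases
$$\ell\le L,\qquad\phi_\ell(p)\ge1-\frac1{2\ell}\ge e^{-1/\ell},\qquad
\frac1{1-p}\le64\ell\lambda.$$
Let $t=\lceil k/\ell\rceil$ and $j=\lceil L/(t\ell)\rceil$. By
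\eqref{roots},
$$\phi_k\bigl(p^{1/(tj)}\bigr)\ge e^{-1/(\ell j)}\ge1-t/L\ge1-k/L.$$
As $tj\le L/\ell+t\le3L/\ell$, the parameter $p^{1/(tj)}$ corresponds to a
mean of at most $tj/(1-p)\le192L\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\rho(K_1)=1$, we may assume that every factor has an edge, and also
that $k\ge2$. We first show that
\begin{equation}\label{max}
\rho(G_1\Box\cdots\Box G_k)\le2c_1\max\{1,\rho_1,\dots,\rho_k\}.
\end{equation}
Let $L=\lceil c_1\max\{1,\rho_1,\dots,\rho_k\}\rceil$ and place $\bU_L$ on
the product. Through a root $r=(r_1,\dots,r_k)$ passes one copy of each
$G_i$, and these copies meet only at $r$. If $r$ cannot be reached, then it
cannot be reached within any of them after its own pebbles are removed.
These $k$ events are independent. So the probability that some root cannot
be reached is at most
$$\sum_r\prod_if_{G_i}(r_i)\le2^{-k}$$
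by Lemma \ref{uniform}. Since
$\Pr[\bC_L(v)\ge j]=(1-1/(L+1))^j\ge1-j/L$, the configuration $\bC_L$
dominates $\bU_L$, and \eqref{max} follows.

Next we show that any two graphs $G$ and $H$ with edges satisfy
\begin{equation}\label{two}
\rho(G\Box H)\le384c_1\,\rho(G)\max\{1,\rho(H)\}.
\end{equation}
For a configuration $C$ on $G$, let $X(C)$ be the largest $j$ such that $j$
pebbles can be gathered on whichever vertex of $G$ is specified. This
function is superadditive, and it is positive exactly when $C$ is solvable.
Let $L=\lceil c_1\max\{1,\rho(H)\}\rceil$ and place $\bC_{192L\rho(G)}$ on
$G\Box H$. For $h\in V(H)$ let $X_h$ be the value of $X$ on the copy
$V(G)\times\{h\}$. The $X_h$ are independent, and by Lemma \ref{amplify} they
form a configuration on $H$ that dominates $\bU_L$. By Lemma \ref{uniform}
it is solvable with probability at least $1/2$. When it is, we can reach any
root $(g,h_0)$ by gathering $X_h$ pebbles on $(g,h)$ for each $h$ and then
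pebbling in $\{g\}\times V(H)$. This proves \eqref{two}.

If every $\rho_i$ is at least $1$, the theorem is \eqref{max}. Otherwise
apply \eqref{two} with $G$ a factor of least critical density and $H$ the
product of the others, and bound $\rho(H)$ by \eqref{max}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{sharpproof}

For a graph $G$, let $W(G)=\min_g\sum_v2^{-\dist(v,g)}$. The first
construction gives trees whose critical density drops by at most a factor of
order $W(G)$ when they are multiplied by $G$.

\begin{lem}\label{tree}
For every graph $G$ and integer $b\ge1$ there is a tree $T$ with $W(T)\le4$,
$$b/16\le\rho(T)\le16b\qquad\text{and}\qquad
\rho(G\Box T)\ge\frac b{16W(G)}.$$
\end{lem}

\begin{proof}
Take $\ell$ large, $m=\lceil2^\ell/b\rceil$ and
$t=\lfloor e^{m/8}/2\rfloor$. Start with a path on $t$ vertices, called
hubs. Attach to each hub $m$ leaves and one pendant path with $\ell$ further
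vertices.

In $\bC_{16b}$ a vertex has at least $8b$ pebbles with probability at least
$1/2$. By Hoeffding's inequality, with probability at least
$1-te^{-m/8}\ge1/2$ every hub has at least $m/4$ such leaves. Each hub can
then collect $mb\ge2^\ell$ pebbles, enough to reach anything attached to it.
Thus $\rho(T)\le16b$.

Let $Q_i$ be the vertex set of the $i$th pendant path and $z_i$ its tip. For
large $\ell$,
$$\sum_{v\notin Q_i}2^{-\dist(v,z_i)}\le3\cdot2^{-\ell}(2+m/2)\le2/b,$$
and in particular $W(T)\le4$. Let $g$ attain the minimum in $W(G)$. Apply
Lemma \ref{second}(b) to $G\Box T$ with $\lambda=b/(16W(G))$,
$r_i=(g,z_i)$ and $S_i=V(G)\times Q_i$. The sum outside $S_i$ is at most
$2W(G)/b=1/(8\lambda)$. Also $t(1+\lambda)^{-\ell|V(G)|}\ge2$ for large
$\ell$, because $t$ is doubly exponential in $\ell$. Hence
$\rho(G\Box T)>\lambda$. The same argument with $K_1$ in place of $G$ gives
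$\rho(T)>b/16$.
\end{proof}

\begin{lem}\label{chain}
For every integer $a\ge2$ there is a graph $G$ with $W(G)\le4a$ and
$1/(8a)\le\rho(G)\le8/a$.
\end{lem}

\begin{proof}
Take cliques $A_1,\dots,A_a$ with $|A_j|=ja$ and join consecutive cliques
completely. A vertex of $A_1$ shows that $W(G)\le\sum_jja2^{1-j}\le4a$.
Markov's inequality for the weight gives $\rho(G)\ge1/(2W(G))\ge1/(8a)$.

Now let $\lambda=8/a$. The probability that some $A_j$ is empty is at most
$\sum_j(1+8/a)^{-ja}\le\sum_j9^{-j}\le1/8$. Since $q\ge8/(5a)$ and
$|V(G)|\ge a^2$, the probability that no vertex has two pebbles is at most
$e^{-64/25}<1/8$. Outside these two events, a vertex with two pebbles can
pass a pebble from clique to clique through occupied vertices, and so reach
any root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In each case the upper bound on $\rho(G\Box H)$ comes from Theorem
\ref{main}.

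If $\beta\le1$, take $G=K_a^3$ and $H=K_b^3$ with $a=\lceil2/\alpha\rceil$
and $b=\lceil2/\beta\rceil$. Theorem \ref{degree}, whose proof does not use
this subsection, gives $\rho(G)\asymp\alpha$, $\rho(H)\asymp\beta$ and
$\rho(G\Box H)\ge1/(48a)$.

Let $\beta>1$. If $\alpha<1$, take $G$ from Lemma \ref{chain} with
$a=\lceil1/\alpha\rceil$. If $\alpha\ge1$, let $G$ be a tree from Lemma
\ref{tree} with $b=\lceil\alpha\rceil$. Either way $\rho(G)\asymp\alpha$ and
$W(G)\le8/\min\{1,\alpha\}$. Lemma \ref{tree}, applied to this $G$ with
$b=\lceil\beta\rceil$, supplies $H$ with $\rho(H)\asymp\beta$ and
$\rho(G\Box H)\ge\beta\min\{1,\alpha\}/128$.
\end{proof}

\subsection{Proof of Theorem \ref{degree}}\label{degreeproof}

The lower bound is a first moment calculation.

\begin{lem}\label{first}
If $G$ has maximum degree $\Delta\ge1$, then $\rho(G)\ge1/(8\Delta)$.
\end{lem}

\begin{proof}
The history of a pebble is a full binary tree. An original pebble is a leaf,
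and a pebble created by a step has as its children the two pebbles that the
step consumed. A history with $k$ leaves that ends at $r$ is determined by
its shape and by the neighbor from which each of its $k-1$ steps is made. So
there are at most $(4\Delta)^{k-1}$ of them. Each needs a specified multiset
of $k$ pebbles, which $\bC_\lambda$ contains with probability $q^k$. For
$\lambda=1/(8\Delta)$, the root is thus reachable with probability at most
$\sum_{k\ge1}(4\Delta)^{k-1}q^k\le2q<1/2$.
\end{proof}

For the upper bound we first reach a single root, using two factors. As
Bekmetjev and Hurlbert \cite{BH} did for $K_n^2$, we look for a path of
occupied vertices that leads to a vertex with two pebbles.

\begin{lem}\label{explore}
If $G$ and $H$ have minimum degree at least $\delta\ge1$ and $r$ is a vertex
of $G\Box H$, then $\bC_{64/\delta}$ is $r$-solvable with probability at
least $1/2$.
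\end{lem}

\begin{proof}
If $\delta\le64$, then $r$ itself is occupied with probability at least
$1/2$. So assume $\delta>64$, which gives $q\ge32/\delta$. Put
$n=\lceil\delta/2\rceil$ and $T=\lfloor\delta/8\rfloor\ge\delta/16$. Call the
copies of $G$ and of $H$ \emph{lines}, so that each vertex lies on two
lines.

Initially both lines through $r$ are \emph{claimed}, and one of them is
\emph{active}, with \emph{entry} $r$. We perform up to $T$ rounds, stopping
if no line is active. In a round we pick an active line, make it inactive,
and inspect $n$ neighbors of its entry on that line whose other lines are
unclaimed. If at least two of them are occupied, we claim and activate the
other lines of two occupied ones, with those vertices as entries. Otherwise
the round is \emph{bad}. At most $2T\le\delta/4$ lines are claimed before any
round, so $n$ suitable neighbors are always available.

A vertex being inspected lies on no line picked in an earlier round, so no
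vertex is inspected twice. We may therefore generate the inspected values in
advance, as $T$ independent batches of $n$. A batch is bad with probability
at most $2(1-q/2)^n\le2e^{-8}<1/100$. If no line is active after $t$ rounds,
then more than $t/2$ of them were bad. So the process stops early with
probability at most $\sum_{t\ge1}2^t10^{-t}=1/4$. The probability that all
$Tn$ values are below $2$ is at most $\exp(-q^2Tn)\le e^{-32}$.

With probability above $1/2$, then, we inspect a vertex with at least two
pebbles. It is joined to $r$ by a path whose inner vertices are occupied
entries, and a pebble can be passed along this path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The lower bound is Lemma \ref{first}. For the upper bound let
$L=\lceil c_1\Lambda\rceil$, and place $\bC_\lambda$ on $G$ with
$\lambda=192L^3\cdot64/\delta$. Fix a root $r=(r_1,r_2,r_3)$. For
$h\in V(G_1)$, let $X_h$ be the largest number of pebbles that can be
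gathered on $(h,r_2,r_3)$ within the copy of $G_2\Box G_3$ containing it. The
$X_h$ are independent. Lemma \ref{explore}, followed by Lemma \ref{amplify}
with $L^3$ in place of $L$, gives
$$\Pr[X_h<k]\le k/L^3\le(k/L)^3\qquad(1\le k\le L).$$
So $(X_h)$ dominates the pointwise maximum of three independent copies of
$\bU_L$ on $G_1$, and $r$ is unreachable with probability at most
$f_{G_1}(r_1)^3$. The same argument applies to the other two coordinates.
Taking the geometric mean of the three bounds and summing over $r$, we find
that $\bC_\lambda$ is unsolvable with probability at most
$$\sum_rf_{G_1}(r_1)f_{G_2}(r_2)f_{G_3}(r_3)\le1/8,$$
by Lemma \ref{uniform}. Hence $\rho(G)\le\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{grids}}\label{gridproof}

Suppose first that $d\ge4\lg\lg n$, with $n$ large. By Theorem \ref{degree}
it is enough to show that $\rho(P_n^j)\le8$ for all
$j\ge\lfloor d/3\rfloor$. Every root $r$ of $P_n^j$ lies in a
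$j$-dimensional cube $Q$. Work up a breadth-first tree of $Q$ rooted at $r$,
letting each vertex send as many pebbles as it can to its parent. At most
one pebble stays behind at each vertex, so a configuration $C$ brings at
least $1+S$ pebbles to $r$, where
$$S=\sum_{v\in Q}\bigl(\min\{C(v),4\}-1\bigr)2^{-\dist(v,r)}.$$
For $C=\bC_8$ we have $\Pr[C(v)\ge4]>1/2$, and so $\bE S\ge(3/2)^j$. The
squared ranges of the terms sum to $16(5/4)^j$. By Hoeffding's inequality,
some root is unreachable with probability at most $n^j\exp(-(9/5)^j/8)$.
This tends to $0$ uniformly in $j\ge\frac43\lg\lg n-1$, because
$(9/5)^{4/3}>2$.

Now suppose that $d\le\frac19\lg\lg n$. Fix $\lambda\ge1$ and put
$R=6d+\lceil2\lg(8\lambda)\rceil$. Every root $r$ satisfies
$\sum_v2^{-\dist(v,r)}\le3^d$ and $\sum_v2^{-\dist(v,r)/2}\le8^d$. The ball
of radius $R$ about $r$ therefore has at most $2^R3^d=O((\lg n)^{8/9})$
vertices, and the sum of $2^{-\dist(v,r)}$ outside it is at most
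$2^{-R/2}8^d\le1/(8\lambda)$. There are at least $\lfloor n/(2R+1)\rfloor$
disjoint balls of this radius, each empty with probability $n^{-o(1)}$.
Lemma \ref{second}(b) gives $\rho(P_n^d)>\lambda$ for large $n$, and
$\lambda$ was arbitrary. \qed

\section{Remarks}

When both factors have sublinear thresholds, those thresholds do not by
themselves decide whether the pair is well-behaved. The sequences
$(K_{n^2})$ and $(K_n^2)$ have the same orders and the same threshold. Yet
the first is well-behaved with itself, by Result \ref{rook}, and the second
is not, by Corollary \ref{well}.

\begin{prob}
Find a structural description of the well-behaved pairs in which both
thresholds are in $o(N)$.
\end{prob}

Theorem \ref{main} is optimal for two factors. Corollary \ref{powers} shows
that the critical density can continue to fall as factors are added, which
suggests that reciprocals of small critical densities may add, as degrees do.

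\begin{prob}
Is there an absolute constant $c$ such that
$$\rho(G_1\Box\cdots\Box G_k)\le c\Bigl(\sum_{i=1}^k1/\rho(G_i)\Bigr)^{-1}$$
whenever each $G_i$ has an edge and $\rho(G_i)\le1$?
\end{prob}

By Theorem \ref{degree}, factors of the form $K_a^3$ would make such a bound
best possible.

\begin{thebibliography}{99}

\bibitem{AHK} J. Asplund, G. Hurlbert and F. Kenter, Pebbling on graph
products and other binary graph constructions, \emph{Australas. J. Combin.}
71 (2018), 246--260.

\bibitem{BBCH} A. Bekmetjev, G. Brightwell, A. Czygrinow and G. Hurlbert,
Thresholds for families of multisets, with an application to graph pebbling,
\emph{Discrete Math.} 269 (2003), 21--34.

\bibitem{BH} A. Bekmetjev and G. Hurlbert, The pebbling threshold of the
square of cliques, arXiv:math/0406157.

\bibitem{BT} B. Bollob\'as and A. Thomason, Threshold functions,
\emph{Combinatorica} 7 (1987), 35--38.

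\bibitem{BK} N. Bushaw and N. Kettle, Thresholds for pebbling on grids,
\emph{Discrete Math.} (2025).

\bibitem{Chu} F. R. K. Chung, Pebbling in hypercubes, \emph{SIAM J. Discrete
Math.} 2 (1989), 467--472.

\bibitem{CEHK} A. Czygrinow, N. Eaton, G. Hurlbert and P. M. Kayll, On
pebbling threshold functions for graph sequences, \emph{Discrete Math.} 247
(2002), 93--105.

\bibitem{CH} A. Czygrinow and G. Hurlbert, Girth, pebbling, and grid
thresholds, arXiv:math/0406156.

\bibitem{GT} A. V. Goldberg and R. E. Tarjan, A new approach to the
maximum-flow problem, \emph{J. ACM} 35 (1988), 921--940.

\bibitem{Har} T. E. Harris, A lower bound for the critical probability in a
certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960),
13--20.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded
random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

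\bibitem{Hur} G. Hurlbert, A survey of graph pebbling, \emph{Congr. Numer.}
139 (1999), 41--64.

\bibitem{MC} K. Milans and B. Clark, The complexity of graph pebbling,
\emph{SIAM J. Discrete Math.} 20 (2006), 769--798.

\bibitem{Moe} D. Moews, The pebbling threshold spectrum and paths,
arXiv:1905.13730.

\bibitem{Ona} K. Onaga, Dynamic programming of optimum flows in lossy
communication nets, \emph{IEEE Trans. Circuit Theory} 13 (1966), 282--287.

\end{thebibliography}

\end{document}
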